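\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\St}{S_{t,t,t}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\title{Approximately Counting Independent Sets in Graphs with no Long Claws
in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the graphs $H$ for which independent sets of $H$-free graphs can be
approximately counted in quasi-polynomial time. If every component of $H$ is a
path or a subdivided claw, then the hard-core partition function of an $n$-vertex
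$H$-free graph, with arbitrary nonnegative vertex weights, has a randomized
approximation scheme whose running time is $n^{O_H(\log^2 n)}$ times a polynomial
in the input length and the inverse error. For every other $H$ and every fixed
positive fugacity, approximation is NP-hard even within an exponential factor.
More generally, we classify exact and approximate evaluation of the weighted
partition function on every class given by finitely many forbidden induced
subgraphs.

The main tool is the lemma of Gartland, Lokshtanov, Masa\v{r}\'ik, Pilipczuk,
Pilipczuk, and Rz\k{a}\.zewski [STOC 2024] that a graph with no long claw has
either a balanced separator dominated by few vertices or a balanced extended strip
decomposition. With a short branching argument, we use it to partition all
independent sets into $n^{O(\log n)}$ families, each described by a balanced
extended strip decomposition. The weight of such a family is a matching polynomial
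with nonnegative coefficients, which can be estimated by the recent approximation
scheme for perfect matchings in general graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a graph with vertex weights $w\colon V(G)\to\mathbb Q_{\ge0}$. Its
\emph{hard-core partition function} is
\[
 Z(G,w)=\sum_{I\text{ independent in }G} w(I),
 \qquad\text{where } w(I)=\prod_{v\in I}w(v).
\]
If all weights equal a number $\lambda$, called the \emph{fugacity}, we write
$Z(G,\lambda)$. Thus $Z(G,1)$ is the number of independent sets of $G$. Estimating
$Z$ is one of the basic problems of approximate counting. On graphs of bounded
degree it is tractable below a threshold fugacity~\cite{Weitz}, and NP-hard for
larger fugacities~\cite{Sly}.

Some graph classes have no such threshold. In a line graph, independent sets are
the matchings of the root graph. Jerrum and Sinclair~\cite{JS} gave a fully
polynomial randomized approximation scheme (FPRAS) for matchings with polynomially
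bounded weights. With weights written in binary, the problem is equivalent to
counting perfect matchings. That was solved for bipartite graphs by Jerrum,
Sinclair, and Vigoda~\cite{JSV}, and very recently for all
graphs~\cite{OpenAI,LiuMeng}. It is natural to ask how far beyond line graphs
tractability extends, and the first classes to examine are those of
\emph{$H$-free} graphs, which have no induced subgraph isomorphic to $H$.

A \emph{subdivided claw} $S_{a,b,c}$ consists of three paths with $a,b,c\ge1$
edges glued at a common end. Let $\cS$ be the class of graphs whose components are
paths and subdivided claws. Alekseev~\cite{Alekseev} showed that finding a largest
independent set in $H$-free graphs is NP-hard when $H\notin\cS$. Gartland,
Lokshtanov, Masa\v{r}\'ik, Pilipczuk, Pilipczuk, and
Rz\k{a}\.zewski~\cite{GLMPPR} solved all the other cases in time
$n^{O_H(\log^{19}n)}$. Counting is often harder than optimization, and the
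corresponding classification has been missing.

\begin{question}\label{q:main}
For which graphs $H$ is approximating $Z$ on $H$-free graphs NP-hard, and for
which is there an approximation scheme of polynomial or quasi-polynomial running
time?
\end{question}

Earlier work follows two lines. The first analyzes Markov chains.
Matthews~\cite{Matthews} and Dyer, Greenhill, and M\"uller~\cite{DGM} obtained an
FPRAS for claw-free graphs with polynomially bounded weights; the latter paper
also covers graphs of bounded bipartite pathwidth. Jerrum~\cite{Jerrum} classified
the mixing time of Glauber dynamics for connected $H$ under a \emph{degree bound}.
The chain mixes rapidly at every fixed fugacity if $H\in\cS$, and slowly at large
fugacity otherwise. As he points out, the degree bound cannot be dropped: the
chain is slow on complete bipartite graphs, which are $S_{1,1,2}$-free.

The second line uses graph decompositions. Dyer, Jerrum, M\"uller, and
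Vu\v{s}kovi\'c~\cite{DJMV} asked how far the result of~\cite{JSV} extends in
hereditary classes. They obtained an FPRAS with arbitrary weights for graphs with
no induced $S_{1,1,2}$ and no odd hole. When $H$ is a path, the quasi-polynomial
branching algorithms of~\cite{GL,PPR} adapt to exact counting. Already for
$S_{1,2,2}$-free graphs and $\lambda=1$, we know of no earlier approximation
scheme running in quasi-polynomial time.

We answer Question~\ref{q:main} for every $H$. Call $\hat z$ an
\emph{$\eps$-approximation} of $z$ if $e^{-\eps}z\le\hat z\le e^{\eps}z$. We write
$n$ for the number of vertices and $b$ for the bit length of the input $(G,w)$.

\begin{theorem}\label{thm:main}
For every $H\in\cS$ there is a randomized algorithm that, given an $H$-free graph
$G$, weights $w\colon V(G)\to\mathbb Q_{\ge0}$, and $\eps\in(0,1)$, returns an
$\eps$-approximation of $Z(G,w)$ with probability at least $3/4$, in time
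\[ n^{O_H(\log^2 n)}\cdot(b/\eps)^{O(1)}. \]
Within the same time bound one can sample an independent set from a distribution
at total variation distance at most $\eps$ from $I\mapsto w(I)/Z(G,w)$.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $H\notin\cS$ and every rational $\lambda>0$ there are $\Delta,\gamma>0$
such that approximating $Z(G,\lambda)$ within a factor $2^{\gamma n}$ is NP-hard
on $H$-free graphs of maximum degree at most $\Delta$.
\end{theorem}

Hence, unless NP has bounded-error quasi-polynomial-time algorithms, a
quasi-polynomial approximation scheme exists if and only if $H\in\cS$. This holds
for arbitrary weights and for each fixed fugacity, including plain counting.
Theorem~\ref{thm:hard} follows by standard reductions; the main result is
Theorem~\ref{thm:main}.

The method also handles $\cF$-free graphs for any finite set $\cF$ of forbidden
induced subgraphs, and it identifies the cases where approximation is unnecessary.
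Let $\cL$ be the class of line graphs of members of $\cS$.

\begin{theorem}\label{thm:tri}
Let $\cF$ be a finite set of graphs. The following holds for $\cF$-free graphs $G$.
\begin{enumerate}
\item[(a)] If $\cF$ intersects both $\cS$ and $\cL$, then $Z(G,w)$ can be computed
exactly and deterministically in time $n^{O_\cF(\log^2n)}b^{O(1)}$.
\item[(b)] If $\cF$ intersects $\cS$ but not $\cL$, then the scheme of
Theorem~\ref{thm:main} applies, but computing $Z(G,1)$ is \#P-hard. Moreover,
approximately counting perfect matchings in arbitrary graphs reduces in polynomial
time to approximating $Z(G,w)$.
\item[(c)] If $\cF$ is disjoint from $\cS$, then computing $Z(G,1)$ is \#P-hard,
and for every large enough fixed $\lambda$ it is NP-hard to approximate
$Z(G,\lambda)$ within a factor $2^{n/2}$.
\end{enumerate}
\end{theorem}

Our proof of Theorem~\ref{thm:main} is a deterministic reduction to approximately
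counting perfect matchings, followed by an appeal to the
preprints~\cite{OpenAI,LiuMeng}. Part (b) shows that an algorithm for that problem
is necessary. We do not obtain polynomial running time. An FPRAS with arbitrary
weights would determine the independence number of $H$-free graphs in randomized
polynomial time, essentially the conjecture left open in~\cite{GLMPPR}.

\subsection{Our techniques}

The heart of the matter is the case $H=\St$.

\subsubsection{The key structural result}

An \emph{extended strip decomposition}, a notion of Chudnovsky and
Seymour~\cite{CS}, presents a graph as something close to the line graph of a host
graph, with induced subgraphs called \emph{particles} in the role of the edges.
The key idea of~\cite{GLMPPR} is that such a decomposition can be extended one
vertex at a time. In an $\St$-free graph, the only obstacle to keeping the
particles small is a balanced separator dominated by a few vertices. We use this
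lemma as a black box, together with the initial decomposition of Bourneuf,
Masa\v{r}\'ikov\'a, Nadara, and Pilipczuk~\cite{BMNP}.

\subsubsection{Branching}

Deciding whether a vertex belongs to the independent set partitions the solutions,
so it is compatible with counting. We show that $n^{O(\log n)}$ branches suffice
to reach decompositions with small particles. There are two stages, and together
they replace the boosting of separators in~\cite{GLMPPR}.

First we make every ball of radius $t$ small. If some ball is large, we apply the
structural lemma to the vertices of that ball. Either we get a decomposition, or a
few neighborhoods meet all short paths between a constant fraction of the vertex
pairs. In the latter case we branch. Progress is measured by counting paths
between pairs, as Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR} did for
graphs with no long induced path.

Next we take a constant-size set $X$ such that $G-N[X]$ has a decomposition with
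small particles. Consider the induced paths of length $t$ that start at a vertex
$x\in X$. No three of them form an $\St$, so branching can cheaply destroy them
all. Afterwards, each component that meets $N[X]$ lies in one of the small balls,
and all other components inherit the decomposition.

\subsubsection{Counting with matchings}

Chudnovsky, Pilipczuk, Pilipczuk, and Thomass\'e~\cite{CPPT} reduced optimization
over an extended strip decomposition to maximum weight matching. On their gadget
graph we define edge weights for which the matching polynomial gives the partition
function. The obvious formulas for these weights use inclusion--exclusion, which
does not preserve relative errors, so we give formulas without subtraction. The
weights may be exponentially large even when $w\equiv1$, which is why~\cite{JS}
does not suffice. Errors grow by a polynomial factor per level of the recursion,
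and there are $O(\log n)$ levels.

\section{Preliminaries}

\paragraph{Basic notation.}
Graphs are finite and simple, and $N[X]$ is the closed neighborhood of $X$. Two
vertex sets \emph{touch} if they intersect or an edge joins them. The \emph{ball}
of radius $t$ around $v$ is the set of vertices at distance at most $t$ from $v$.
The line graph of $G$ is $L(G)$. When $(G,w)$ is clear, we write $Z(U)$ for the
partition function of $G[U]$; note that $Z(U)\ge1$. In Sections~\ref{sec:split}
and~\ref{sec:alg}, $t\ge1$ is fixed and hidden constants may depend on it.

\paragraph{Cells and splittings.}
A \emph{cell} of $G$ is a pair $(J,U)$, where $J$ is independent and
$U\subseteq V(G)\setminus N[J]$. An independent set $I$ \emph{belongs} to this
cell if $J\subseteq I\subseteq J\cup U$. A \emph{splitting} of $G$ is a family of
cells such that every independent set belongs to exactly one of them. For every
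splitting,
\begin{equation}\label{eq:split}
 Z(G,w)=\sum_{(J,U)}w(J)\,Z(U).
\end{equation}
Splittings can be refined: a cell $(J,U)$ may be replaced by the cells
$(J\cup J',U')$, where $(J',U')$ ranges over a splitting of $G[U]$.

\paragraph{Extended strip decompositions.}
An \emph{extended strip decomposition} $(R,\eta)$ of $G$ has a \emph{host} graph
$R$ and partitions $V(G)$ into possibly empty parts $\eta(x)$, $\eta(e)$,
$\eta(T)$, indexed by the vertices $x$, edges $e$, and triangles $T$ of $R$. Each
edge $e$ also has an \emph{interface} $\eta(e,x)\subseteq\eta(e)$ at each end $x$.
The two interfaces of an edge may intersect. We require the following.
\begin{enumerate}
\item[(E1)] If distinct edges $e,f$ share an end $x$, then every vertex of
$\eta(e,x)$ is adjacent to every vertex of $\eta(f,x)$.
\item[(E2)] Every other edge of $G$ between different parts either joins
$\eta(e,x)$ to $\eta(x)$, or joins $\eta(e,x)\cap\eta(e,y)$ to $\eta(T)$, where
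$e=xy$ is an edge of the triangle $T$.
\end{enumerate}
The \emph{particles} are the sets $\eta(x)$ and, for each edge $e=xy$, the set
\[ A_e=\eta(e)\cup\eta(x)\cup\eta(y)\cup\bigcup_{T\supset e}\eta(T). \]
The papers~\cite{BMNP,GLMPPR} also call certain subsets of these sets particles,
which does not affect the maximum weight of a particle.

The decomposition is \emph{rigid} if all interfaces are nonempty and
$\eta(x)\ne\emptyset$ for each isolated $x$. In that case $|E(R)|\le|V(G)|$ and
$|V(R)|\le2|V(G)|$. Intersecting all parts and interfaces with a set $U$ gives a
decomposition of $G[U]$, which need not be rigid.

We use two known results, stated for the case where the weight of a set is the
number of its vertices in a given set $B$. The first improves a theorem of
Majewski et al.~\cite{Majewski}. A similar statement was found independently
in~\cite{CCLMS}.

\begin{theorem}[{\cite[Theorem 3]{BMNP}}]\label{thm:bmnp}
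Given an $\St$-free graph $G$ and $B\subseteq V(G)$, one can find in polynomial
time a set $X$ of at most $3t+11$ vertices and a rigid extended strip
decomposition of $G-N[X]$ in which each particle contains at most $|B|/2$ vertices
of $B$.
\end{theorem}

\begin{theorem}[{\cite[Lemma 1.8]{GLMPPR}}]\label{thm:insert}
There are a constant $c_t$ and a polynomial-time algorithm with the following
behavior. The input is an $\St$-free graph $G$, a set $B\subseteq V(G)$, a number
$\tau\ge|B|$, a vertex $v$, and a rigid extended strip decomposition of $G-v$ in
which each particle contains at most $\tau/2$ vertices of $B$. The output is
either such a decomposition of $G$, or a set $Y$ of at most $c_t$ vertices such
that each component of $G-N[Y]$ contains at most $0.99\tau$ vertices of $B$.
\end{theorem}

\paragraph{Matchings.}
For a graph $R$ with edge weights $\mu$, let $M(R,\mu)$ be the sum of
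$\prod_{e\in F}\mu(e)$ over all matchings $F$ of $R$, including the empty one.

\begin{theorem}[\cite{OpenAI}; see also \cite{LiuMeng}]\label{thm:pm}
There is a randomized algorithm that, given a graph and $\xi,\delta\in(0,1)$,
returns a $\xi$-approximation of the number of its perfect matchings with
probability at least $1-\delta$. Its worst-case running time is polynomial in the
input length, $1/\xi$, and $\log(1/\delta)$.
\end{theorem}

\section{Splitting Lemma}\label{sec:split}

This section proves the following statement, which does not involve the weights $w$.

\begin{lemma}[Splitting into decomposable cells]\label{lem:split}
Given an $\St$-free graph $G$ on $n\ge2$ vertices, one can compute
deterministically, in time $n^{O(\log n)}$, a splitting of $G$ and, for each of
its cells $(J,U)$, an extended strip decomposition of $G[U]$. Each host has at
most $3n$ vertices and $n$ edges, and each particle has at most $3n/4$ vertices.
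\end{lemma}

\subsection{A separator or a decomposition}

We first combine the two structural results, in the way indicated
in~\cite{GLMPPR}. Put $c=3t+11+c_t$.

\begin{lemma}\label{lem:either}
Given an $\St$-free graph $G$ and $B\subseteq V(G)$, one can find in polynomial
time either
\begin{enumerate}
\item a rigid extended strip decomposition of $G$ in which each particle contains
at most $|B|/2$ vertices of $B$, or
\item a set $X$ of at most $c$ vertices such that each component of $G-N[X]$
contains at most $0.99|B|$ vertices of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{thm:bmnp} gives a set $X_0$ and a decomposition of $G-N[X_0]$.
Reinsert the vertices of $N[X_0]$ one at a time using Theorem~\ref{thm:insert},
always with $\tau=|B|$. If all insertions succeed, we have the first outcome.
Otherwise we obtain a set $Y$ in an induced subgraph $G'$ that contains
$G-N[X_0]$. Each component of $G-N[X_0\cup Y]$ lies in a component of $G'-N[Y]$,
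so $X=X_0\cup Y$ gives the second outcome.
\end{proof}

\subsection{Branching with a potential}

\begin{lemma}\label{lem:branch}
Let $G$ have $n\ge2$ vertices, and let $\Phi\colon2^{V(G)}\to[0,d]$ be
nondecreasing with respect to inclusion. Suppose that a deterministic
polynomial-time procedure, given $U\subseteq V(G)$, either accepts $U$ or returns
a vertex $v\in U$ with $\Phi(U\setminus N[v])\le\Phi(U)-1$. Then in time
$n^{O(d+1)}$ one can compute a splitting in which $U$ is accepted for every cell
$(J,U)$.
\end{lemma}

\begin{proof}
Start with the cell $(\emptyset,V(G))$. As long as the procedure returns a vertex
$v$ for some cell $(J,U)$, replace that cell by $(J,U\setminus\{v\})$ and
$(J\cup\{v\},U\setminus N[v])$. This maintains a splitting. The replacements form
a binary tree of depth at most $n$. A path from the root takes the second option
at most $d$ times, because that option lowers $\Phi$ by at least $1$ and the first
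option does not raise it. A leaf is determined by the depths at which the second
option is taken, so there are at most $(n+1)^d$ leaves.
\end{proof}

We will use twice that, for $p,r\ge1$ and $0\le p'\le(1-1/r)p$,
\begin{equation}\label{eq:log}
 \ln(1+p)-\ln(1+p')\ \ge\ \frac{p-p'}{1+p}\ \ge\ \frac1{2r}.
\end{equation}
The next lemma is a form of the known reduction from disconnected to connected
forbidden graphs; see~\cite[Theorem 2]{GL} and~\cite{GLMN}.

\begin{lemma}\label{lem:clear}
Fix $k,s\ge1$. Let $\cQ$ be a given family of nonempty vertex sets of an
$n$-vertex graph $G$, each of size at most $s$, such that among any $k$ members
some two touch. In time $n^{O_{k,s}(\log n)}$ one can compute a splitting of $G$
in which no set $U$ contains a member of $\cQ$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Let $q(U)$ be the number of members contained in $U$, and
put $\Phi(U)=2ks\ln(1+q(U))$. Since $|\cQ|\le(n+1)^s$, we have
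$\Phi=O_{k,s}(\log n)$. Accept $U$ if $q(U)=0$.

Otherwise choose greedily a maximal collection of pairwise non-touching members
inside $U$. Its union $Y$ has at most $ks$ vertices, and by maximality every
member inside $U$ meets $N[Y]$. So for some $v\in Y$ the set $N[v]$ meets at least
$q(U)/(ks)$ of these members. By~\eqref{eq:log},
$\Phi(U\setminus N[v])\le\Phi(U)-1$. Now apply Lemma~\ref{lem:branch}.
\end{proof}

\subsection{Making the balls small}

\begin{lemma}\label{lem:balls}
Given an $\St$-free graph $G$ on $n\ge2$ vertices, one can compute in time
$n^{O(\log n)}$ a splitting of $G$ such that for each cell $(J,U)$, either
\begin{enumerate}
\item[(i)] we have a rigid extended strip decomposition of $G[U]$ whose particles
have at most $3n/4$ vertices, or
\item[(ii)] every ball of radius $t$ in $G[U]$ has at most $n/2$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(u,v)\in V(G)^2$, let $p_U(u,v)$ be the number of paths from $u$ to $v$ in
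$G[U]$ with at most $2t$ edges. One-vertex paths are allowed, and $p_U(u,v)=0$
unless $u,v\in U$. These paths can be listed in polynomial time. Put
\[
 \Phi(U)=\frac{800c^2}{n^2}\sum_{(u,v)\in V(G)^2}\ln\bigl(1+p_U(u,v)\bigr).
\]
Every term is nondecreasing in $U$. As $p_U(u,v)\le(n+1)^{2t}$, we have
$\Phi=O(\log n)$. It remains to give the procedure required by
Lemma~\ref{lem:branch}.

Accept $U$ if (ii) holds. Otherwise take a ball $B$ of radius $t$ in $G[U]$ with
$|B|>n/2$, and apply Lemma~\ref{lem:either} to $G[U]$ and $B$. If a decomposition
is returned, then each particle misses at least $|B|/2>n/4$ vertices of $U$. So
(i) holds, and we accept.

Suppose that a set $X\subseteq U$ is returned. Call $(u,v)\in B^2$
\emph{separated} if no component of $G[U]-N[X]$ contains both $u$ and $v$. Each
$u\in B$ is the first entry of at least $0.01|B|$ separated pairs, so there are at
least $n^2/400$ such pairs. For a separated pair we have $p_U(u,v)\ge1$, since $B$
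is a ball of radius $t$. Moreover, every path counted by $p_U(u,v)$ meets $N[X]$.
We can therefore assign the pair to a vertex $x\in X$ such that
\[ p_{U\setminus N[x]}(u,v)\le(1-1/c)\,p_U(u,v). \]
Return a vertex $x$ that is assigned at least $n^2/(400c)$ pairs.
By~\eqref{eq:log}, deleting $N[x]$ lowers the term of each of these pairs by at
least $1/(2c)$, and it raises no other term. Hence
$\Phi(U\setminus N[x])\le\Phi(U)-1$.
\end{proof}

\subsection{Removing the legs}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Apply Lemma~\ref{lem:balls}. Cells of type (i) need no further work. Let $(J,U)$
be a cell of type (ii), and put $G'=G[U]$. In the rest of the proof, neighborhoods
and distances are taken in $G'$. Theorem~\ref{thm:bmnp} with $B=U$ gives a set $X$
with $|X|\le3t+11$ and a rigid decomposition $(R,\eta)$ of $G'-N[X]$ whose
particles have at most $n/2$ vertices.

A \emph{leg} of $x\in X$ is the vertex set of an induced path $q_1\dots q_t$ in
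$G'-x$ on which $q_1$ is the only neighbor of $x$. Three pairwise non-touching
legs of $x$ would induce an $\St$ together with $x$. Hence among any $2|X|+1$ legs
of vertices of $X$, some two touch. Lemma~\ref{lem:clear} now gives a splitting of
$G'$ whose cells $(J',U')$ contain no legs in $U'$. We use it to refine $(J,U)$.

Fix such a set $U'$, and let $K$ be a component of $G'[U']$ that meets $N[x]$ for
some $x\in X$. (The vertex $x$ itself need not lie in $U'$.) We claim that $K$ is
contained in the ball of radius $t$ around $x$. Let $y\in K$, and let
$q_1\dots q_m$ be a shortest path in $K$ from $N[x]$ to $q_m=y$. If $m=1$, there
is nothing to prove. Otherwise $q_2,\dots,q_m\notin N[x]$, and so $q_1\ne x$. If
$m\ge t$, then $\{q_1,\dots,q_t\}$ is a leg of $x$ inside $U'$, which is
impossible. Thus $m<t$, and the claim follows. By (ii), $K$ has at most $n/2$
vertices.

The other components of $G'[U']$ lie in $G'-N[X]$. Restrict $(R,\eta)$ to their
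union. Then, for each component $K$ meeting $N[X]$, add an isolated host vertex
whose part is $V(K)$. This is an extended strip decomposition of $G'[U']$ with
particles of size at most $n/2$. Its host has at most $3n$ vertices and $n$ edges.

There are $n^{O(\log n)}$ cells of type (ii), and each is refined in time
$n^{O(\log n)}$.
\end{proof}

\section{Algorithm}\label{sec:alg}

\subsection{Definitions and Preliminary Lemmas}

Let $(R,\eta)$ be an extended strip decomposition of a weighted graph $(G,w)$. We
say that a set $I\subseteq V(G)$ \emph{uses} the end $x$ of an edge $e$ if $I$
meets $\eta(e,x)$. For an edge $e=xy$, put
\[
 P(e,\emptyset)=\eta(e),\qquad P(e,\{x\})=\eta(e)\cup\eta(x),\qquad P(e,e)=A_e.
\]
For $S\subseteq e$, let $z(e,S)$ be the total weight of the independent subsets of
$P(e,S)$ whose set of used ends of $e$ is exactly $S$. Also put $z(x)=Z(\eta(x))$
and $z(T)=Z(\eta(T))$. We call all these numbers the \emph{local values}. Note
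that $z(x)$, $z(T)$, and $z(e,\emptyset)$ are at least $1$.

A \emph{pattern} is a family $\mathbf S=(S_e)_{e\in E(R)}$ of pairwise disjoint
sets $S_e\subseteq e$. A vertex of $R$ is \emph{free} in $\mathbf S$ if it lies in
no $S_e$. A triangle is \emph{free} if none of its edges $e$ has $S_e=e$. Put
\[
 \pi(\mathbf S)=\prod_{e\in E(R)}z(e,S_e)\prod_{x\text{ free}}z(x)
 \prod_{T\text{ free}}z(T).
\]

\begin{lemma}\label{lem:patterns}
We have $Z(G,w)=\sum_{\mathbf S}\pi(\mathbf S)$.
\end{lemma}

\begin{proof}
By (E1), the sets of ends used by an independent set form a pattern. Fix a pattern
$\mathbf S$. Its \emph{blocks} are the sets $P(e,S_e)$, and the parts $\eta(x)$
and $\eta(T)$ of the free vertices and triangles. The blocks partition $V(G)$.
Indeed, each vertex of $R$ lies in at most one $S_e$. Also, at most one edge of a
triangle has $S_e=e$, because any two edges of a triangle share an end.

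Suppose that $I$ uses exactly the ends $S_e$ of each edge $e$, and that its
intersection with each block is independent. We claim that $I$ is independent.
Suppose that $u,v\in I$ are adjacent. They lie in different blocks, hence in
different parts. Up to exchanging $u$ and $v$, there are three cases.
\begin{itemize}
\item If $u\in\eta(e,x)$ and $v\in\eta(f,x)$ with $e\ne f$, then
$x\in S_e\cap S_f$.
\item If $u\in\eta(e,x)$ and $v\in\eta(x)$, then $x\in S_e$, and so
$u,v\in P(e,S_e)$.
\item If $u$ lies in both interfaces of $e$ and $v\in\eta(T)$ with $T\supset e$,
then $S_e=e$, and again $u,v\in P(e,S_e)$.
\end{itemize}
Each case is a contradiction. So an independent set with pattern $\mathbf S$ is
obtained by making a separate choice in each block, and the total weight of these
sets is $\pi(\mathbf S)$.
\end{proof}

Following~\cite{CPPT}, let $R^+$ be obtained from $R$ by adding, for every edge
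$e=xy$, a new vertex $u_e$ adjacent to $x$ and $y$. Define
\begin{equation}\label{eq:mu}
\begin{gathered}
 \mu(xu_e)=\frac{z(e,\{x\})}{z(e,\emptyset)\,z(x)},\qquad
 \mu(xy)=\frac{z(e,e)}{z(e,\emptyset)\,z(x)\,z(y)\prod_{T\supset e}z(T)},\\
 \Lambda=\prod_e z(e,\emptyset)\prod_x z(x)\prod_T z(T).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:matching}
We have $\sum_{\mathbf S}\pi(\mathbf S)=\Lambda\cdot M(R^+,\mu)$. The identity
remains true if the local values are replaced by arbitrary nonnegative numbers,
provided that all $z(x)$, $z(T)$, and $z(e,\emptyset)$ are positive.
\end{lemma}

\begin{proof}
Given a pattern, select the edge $xu_e$ when $S_e=\{x\}$, and the edge $e$ when
$S_e=e$. A matching of $R^+$ contains at most one edge of each triangle $xyu_e$.
Edges selected for $e\ne f$ share a vertex exactly when $S_e$ and $S_f$ intersect.
So this is a bijection between patterns and matchings of $R^+$.

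Multiply $\Lambda$ by the weights of the selected edges. The denominators cancel
the factors $z(e,\emptyset)$ with $S_e\neq\emptyset$, and the factors of the
vertices and triangles that are not free, each exactly once. What remains is
$\pi(\mathbf S)$.
\end{proof}

\begin{lemma}\label{lem:local}
If $G$ has at most $n$ vertices, where $n\ge1$, then each local value can be
written in polynomial time as a sum of at most $n^2$ terms $w(J)Z(U)$, where each
$U$ is a subset of a particle.
\end{lemma}

\begin{proof}
This is immediate for $z(x)$ and $z(T)$. For $z(e,S)$, fix a linear order of
$V(G)$. Group the sets $I$ counted by $z(e,S)$ according to the first vertex $v_x$
of $I\cap\eta(e,x)$ for each $x\in S$. There are at most $n^2$ choices.

Fix a choice, and let $J=\{v_x:x\in S\}$, where the vertices $v_x$ may coincide.
Let $F$ consist of the vertices of $\eta(e,x)$ that precede $v_x$, for $x\in S$,
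together with all vertices of $\eta(e,y)$, for $y\in e\setminus S$. If $J$ meets
$F$ or is not independent, the group is empty. Otherwise the group consists of the
independent sets belonging to the cell $(J,U)$ with
$U=P(e,S)\setminus(F\cup N[J])$. Its weight is $w(J)Z(U)$, and $U\subseteq A_e$.
\end{proof}

Finally, we need Theorem~\ref{thm:pm} for weighted matchings. The gadgets are
standard and go back to~\cite{Valiant}.

\begin{lemma}\label{lem:weighted}
Given a graph $R$ with nonnegative rational edge weights $\mu$, a
$\xi$-approximation of $M(R,\mu)$ can be computed with probability at least
$1-\delta$ in time polynomial in the input length, $1/\xi$, and $\log(1/\delta)$.
\end{lemma}

\begin{proof}
For $0\le k\le|V(R)|$, add $k$ pairwise nonadjacent vertices, joined to all of
$V(R)$ by edges of weight $1$. The total weight of the perfect matchings of the
new graph is $k!$ times the total weight of the matchings of $R$ that miss exactly
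$k$ vertices. So it suffices to approximate the total weight of perfect matchings
and to sum over $k$. Since all perfect matchings have the same size, we can clear
denominators. After deleting edges of weight $0$, all weights are positive
integers.

Consider an edge $uv$ of weight $m$, where $m$ has $r$ binary digits. Take
vertices $a_0,\dots,a_r$ with arcs $a_ia_j$ for all $i<j$. For $j\ge1$ there are
$2^{j-1}$ paths from $a_0$ to $a_j$. Add a sink $s$, with an arc $a_js$ whenever
$2^{j-1}$ occurs in the binary expansion of $m$. This acyclic digraph has exactly
$m$ paths from $a_0$ to $s$. Replace each vertex $a$ by an edge $a^-a^+$, and each
arc $aa'$ by an edge $a^+a'^-$. Finally, replace $uv$ by this gadget and the edges
$ua_0^-$ and $s^+v$.

By parity, a perfect matching uses both or neither of the last two edges. If it
uses neither, acyclicity leaves exactly one way to match the gadget. If it uses
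both, the ways to match the gadget correspond to the $m$ paths. After treating all
edges, we apply Theorem~\ref{thm:pm} to the resulting unweighted graph.
\end{proof}

\subsection{Presentation of the Algorithm}

Let $G$ be an $\St$-free graph on $n\ge2$ vertices. Set
\[
 h=\lceil\log_{4/3}n\rceil,\qquad
 \xi=\frac{1}{\lceil(7n^2)^h/\eps\rceil},\qquad
 W=\prod_{v\in V(G)}(1+w(v)).
\]
These parameters, and a failure probability $\delta$ chosen below, are the same in
all recursive calls. The procedure $\textsc{Count}(V')$ estimates $Z(V')$ for
$V'\subseteq V(G)$.
\begin{enumerate}
\item If $|V'|\le1$, return $Z(V')$.
\item Apply Lemma~\ref{lem:split} to $G[V']$.
\item For each cell $(J,U)$, with its decomposition $(R,\eta)$ of $G[U]$, do the
following.
 \begin{enumerate}
 \item Compute one estimate for each local value, by calling \textsc{Count} on the
 sets given by Lemma~\ref{lem:local}.
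 \item Substitute these estimates into~\eqref{eq:mu} to get $\hat\Lambda$ and
 $\hat\mu$.
 \item Use Lemma~\ref{lem:weighted} to find a $\xi$-approximation $\hat M$ of
 $M(R^+,\hat\mu)$.
 \end{enumerate}
\item Sum $w(J)\hat\Lambda\hat M$ over all cells. Move the result to the nearest
point of $[1,W]$, round it up to a multiple of $\xi$, and return it.
\end{enumerate}
Every returned value is at least $1$, so the denominators in step 3(b) are
positive.

\subsection{Correctness and Runtime Analysis}

\begin{lemma}\label{lem:error}
Suppose that all applications of Lemma~\ref{lem:weighted} succeed. If
$|V'|\le(4/3)^i$ for an integer $i\ge0$, then $\textsc{Count}(V')$ returns a
$(7n^2)^i\xi$-approximation of $Z(V')$.
\end{lemma}

\begin{proof}
We use induction on $i$. If $|V'|\le1$, the answer is exact. Otherwise $i\ge1$,
and all recursive calls are on sets of size at most $3|V'|/4\le(4/3)^{i-1}$. Put
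$\rho=(7n^2)^{i-1}\xi$. The sums in Lemma~\ref{lem:local} have nonnegative
coefficients, so we obtain a $\rho$-approximation of every local value.

A host has at most $3n$ vertices and $n$ edges, and hence at most $n^2$ triangles.
So each $\pi(\mathbf S)$ is a product of at most $5n^2$ local values. By
Lemma~\ref{lem:matching}, the number $\hat\Lambda\cdot M(R^+,\hat\mu)$ is exactly
the sum of these products evaluated at the estimates. By Lemma~\ref{lem:patterns},
it is therefore a $5n^2\rho$-approximation of $Z(U)$.

Step 3(c) adds at most $\xi$ to the error. By~\eqref{eq:split}, summing over the
cells adds nothing. Moving to $[1,W]$ adds nothing either, as $Z(V')\in[1,W]$.
Rounding adds at most $\xi$. The total is at most
$5n^2\rho+2\xi\le(7n^2)^i\xi$.
\end{proof}

\begin{lemma}\label{lem:claw}
For $\St$-free graphs, an $\eps$-approximation of $Z(G,w)$ can be computed with
probability at least $1-\delta_0$ in time
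$n^{O(\log^2n)}\bigl(b\log(2/\delta_0)/\eps\bigr)^{O(1)}$.
\end{lemma}

\begin{proof}
Run $\textsc{Count}(V(G))$. Each call creates $n^{O(\log n)}$ cells, each cell
makes $O(n^3)$ recursive calls, and the depth is at most $h$. So the number of
calls and of applications of Lemma~\ref{lem:weighted} is bounded by some
$K=n^{O(\log^2n)}$. Take $\delta=\delta_0/K$. With probability at least
$1-\delta_0$, all the applications succeed. Then Lemma~\ref{lem:error} with $i=h$
shows that the answer is an $\eps$-approximation.

Because of step 4, each returned value has $O(b+\log(1/\xi))$ bits. Hence all
inputs to Lemma~\ref{lem:weighted} have length polynomial in $b$ and
$\log(1/\xi)$. Since $1/\xi\le n^{O(\log n)}/\eps$, the time bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $t$ such that $H$ is an induced subgraph of the disjoint union of $t$
copies of $\St$. In an $H$-free graph $G$, among any $t$ induced copies of $\St$
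some two touch. Lemma~\ref{lem:clear} gives a splitting into $n^{O(\log n)}$ cells
for which $G[U]$ is $\St$-free. Apply Lemma~\ref{lem:claw} to each of them, with
total failure probability at most $1/4$, and use~\eqref{eq:split}. Any smaller
failure probability $\delta_0$ can be achieved at the cost of a factor polynomial
in $\log(1/\delta_0)$.

Sampling follows by self-reducibility~\cite{JVV}. Start from the cell
$(\emptyset,V(G))$. While the current cell $(J,U)$ has $U\ne\emptyset$, pick
$v\in U$. Move to $(J\cup\{v\},U\setminus N[v])$ with probability
$p=w(v)Z(U\setminus N[v])/Z(U)$, and to $(J,U\setminus\{v\})$ otherwise. The final
set $J$ has the required distribution. The counting algorithm gives a dyadic
estimate of $p$ in $[0,1]$ with additive error at most $\eps/(2n)$, except with
probability $\eps/(2n)$. The process that uses these estimates can be coupled with
the exact one so that each of the at most $n$ steps causes a first disagreement
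with probability at most $\eps/n$.
\end{proof}

\subsection{Exact counting}

\begin{lemma}\label{lem:exact}
Let $(R,\eta)$ be an extended strip decomposition of an $L(\St)$-free graph $G$.
Given the exact local values, $M(R^+,\mu)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Call an edge $e=xy$ of $R$ \emph{traversable} if $G[\eta(e)]$ contains a path,
possibly with one vertex, from $\eta(e,x)$ to $\eta(e,y)$. Let $R^*$ be the
spanning subgraph of $R$ formed by the traversable edges.

Suppose that $R^*$ has a subgraph isomorphic to $\St$. For each edge $e$ of this
subgraph, take a shortest path in $G[\eta(e)]$ between the two interfaces. It is
induced, and it meets each interface only in the corresponding end. By (E1) and
(E2), these paths together induce the line graph of a subdivision of $\St$. That
graph contains an induced $L(\St)$, a contradiction. So $R^*$ has no $\St$
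subgraph, and hence no $\St$ minor. A graph that excludes a forest $F$ as a minor
has pathwidth at most $|V(F)|-2$~\cite{BRST}. Thus $R^*$ has pathwidth less than
$3t$.

Now let $e=xy$ be non-traversable. Then $\eta(e)$ is the union of two non-touching
sets $C_x\supseteq\eta(e,x)$ and $C_y\supseteq\eta(e,y)$. In particular, the
interfaces are disjoint. By (E2), the sets $C_x\cup\eta(x)$, $C_y\cup\eta(y)$, and
$\eta(T)$ for $T\supset e$ are pairwise non-touching. Let $\alpha_x$ be the total
weight of the independent subsets of $C_x\cup\eta(x)$ that meet $\eta(e,x)$, and
let $\beta_x=Z(C_x\setminus\eta(e,x))$. Define $\alpha_y$ and $\beta_y$ in the
same way. Then
\[
 z(e,\emptyset)=\beta_x\beta_y,\quad z(e,\{x\})=\alpha_x\beta_y,\quad
 z(e,\{y\})=\beta_x\alpha_y,\quad
 z(e,e)=\alpha_x\alpha_y\prod_{T\supset e}z(T).
\]
By~\eqref{eq:mu}, it follows that $\mu(xy)=\mu(xu_e)\mu(yu_e)$. So $M$ does not
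change if we delete $u_e$ and the edge $xy$, and attach pendant edges at $x$ and
$y$ with weights $\mu(xu_e)$ and $\mu(yu_e)$.

Do this for all non-traversable edges. The resulting graph is $R^*$ together with
pendant vertices and vertices adjacent to the two ends of an edge of $R^*$. Its
treewidth is at most $3t$, so standard dynamic programming computes $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}(a)]
Choose $t$ such that one member of $\cF$ is an induced subgraph of $t$ disjoint
copies of $\St$, and one is an induced subgraph of $t$ disjoint copies of
$L(\St)$. Two applications of Lemma~\ref{lem:clear} give a splitting into
$n^{O(\log n)}$ cells for which $G[U]$ contains neither $\St$ nor $L(\St)$ as an
induced subgraph. Run \textsc{Count} on each of them, using Lemma~\ref{lem:exact}
in step 3(c) and returning the sum in step 4 unchanged. By~\eqref{eq:split} and
Lemmas~\ref{lem:patterns}--\ref{lem:local}, every call returns the exact partition
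function. These values have $O(b)$ bits, and there are $n^{O(\log^2n)}$ calls.
\end{proof}

\section{Hardness}

The reductions use the subdivision argument of Poljak~\cite{Poljak} and
Alekseev~\cite{Alekseev}; see~\cite{Jerrum} for its analogue for mixing times. Let
$G^{(\ell)}$ be obtained from $G$ by subdividing each edge $\ell$ times. A graph
is \emph{subcubic} if its maximum degree is at most $3$.

\begin{observation}\label{obs:sub}
If $G$ is subcubic, then every induced subgraph of $G^{(\ell)}$ with at most
$\ell$ vertices is in $\cS$, and every induced subgraph of $L(G^{(\ell)})$ with at
most $\ell$ vertices is in $\cL$.
\end{observation}

Indeed, in $G^{(\ell)}$ every cycle, and every path between two vertices of degree
$3$, has more than $\ell$ vertices and more than $\ell$ edges.

\subsection{Approximate counting}

\begin{lemma}\label{lem:gap}
For every even $\ell$ there is $\lambda_\ell\ge1$ such that the following holds for
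each fixed rational $\lambda\ge\lambda_\ell$. Given a subcubic graph $G$, it is
NP-hard to approximate $Z(G^{(\ell)},\lambda)$ within a factor $2^{N/2}$, where
$N=|V(G^{(\ell)})|$.
\end{lemma}

\begin{proof}
Write $\alpha$ for the independence number. By~\cite{BK}, there is $\gamma_0>0$
such that, given a subcubic graph $G$ and an integer $k$, it is NP-hard to
distinguish $\alpha(G)\le k$ from $\alpha(G)\ge k+\gamma_0|V(G)|$. Subdividing an
edge twice increases $\alpha$ by exactly one, and $N\le(1+3\ell/2)|V(G)|$. So with
$k'=k+\ell|E(G)|/2$ and $\gamma_1=\gamma_0/(1+3\ell/2)$, the two cases give
$\alpha(G^{(\ell)})\le k'$ and $\alpha(G^{(\ell)})\ge k'+\gamma_1N$.

Put $\lambda_\ell=2^{3/\gamma_1}$. Then $Z(G^{(\ell)},\lambda)\le2^N\lambda^{k'}$
in the first case, and $Z(G^{(\ell)},\lambda)\ge2^{3N}\lambda^{k'}$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix an even $\ell\ge|V(H)|$ and an integer $q\ge\lambda_\ell/\lambda$. Given a
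subcubic graph $G$, replace each vertex of $G^{(\ell)}$ by a set of $q$ vertices
and each edge by a complete bipartite graph. Make the new sets independent if $H$
contains a triangle, and make them cliques otherwise. Call the result $G'$. It has
$qN$ vertices and maximum degree at most $4q$.

We claim that $G'$ is $H$-free. If $H$ contains a triangle, this holds because
$G'$ is triangle-free. Otherwise, suppose that $G'$ contains an induced copy of
$H$. Two vertices of the copy that lie in the same clique have the same closed
neighborhood. As $H$ is triangle-free, they form a component of $H$. Every other
component has at most one vertex in each clique, so it is isomorphic to an induced
subgraph of $G^{(\ell)}$. Observation~\ref{obs:sub} gives $H\in\cS$, a
contradiction.

Finally, $Z(G',\lambda)=Z(G^{(\ell)},\lambda')$, where $\lambda'=(1+\lambda)^q-1$
for independent sets and $\lambda'=q\lambda$ for cliques. In both cases
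$\lambda'\ge\lambda_\ell$. Lemma~\ref{lem:gap} gives the theorem with $\Delta=4q$
and $\gamma=1/(2q)$.
\end{proof}

\subsection{Exact counting and perfect matchings}

\begin{lemma}\label{lem:sharp}
Fix $\ell_0$. Counting independent sets is \#P-hard on the graphs $G^{(\ell)}$
with $G$ subcubic and $\ell\ge\ell_0$, and also on their line graphs.
\end{lemma}

\begin{proof}
Counting independent sets and counting matchings are both \#P-hard on subcubic
graphs~\cite{XZZ}. Let $G$ be subcubic with $m$ edges, and let
$A=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, with rows and
columns indexed by $0,1$. For every $\ell\ge0$,
\[
 Z(G^{(\ell)},1)=\sum_{\sigma}\prod_{uv\in E(G)}(A^{\ell+1})_{\sigma(u),\sigma(v)},
 \qquad
 Z(L(G^{(\ell)}),1)=\sum_{\tau}\prod_{e=uv\in E(G)}(A^{\ell})_{\tau(u,e),\tau(v,e)}.
\]
Here $\sigma$ ranges over the maps $V(G)\to\{0,1\}$, and $\tau$ ranges over the
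$0/1$ labelings of vertex--edge incidences with at most one $1$ at each vertex.

The eigenvalues of $A$ are $\varphi,\psi=(1\pm\sqrt5)/2$. So, as a function of
$\ell$, each of the two quantities is a linear combination of the functions
$(\varphi^j\psi^{m-j})^\ell$ for $0\le j\le m$. The $m+1$ bases are distinct and
nonzero. Hence the values at $\ell=\ell_0,\dots,\ell_0+m$ determine the
coefficients through a Vandermonde system over $\mathbb Q(\sqrt5)$, which can be
solved in polynomial time. The values at $\ell=0$ are the numbers of independent
sets and of matchings of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}(b) and (c)]
Fix an even $\ell_0$ that bounds the number of vertices of every member of $\cF$.
Let $G$ be subcubic and $\ell\ge\ell_0$. By Observation~\ref{obs:sub}, the graph
$L(G^{(\ell)})$ is $\cF$-free in case (b), and $G^{(\ell)}$ is $\cF$-free in case
(c). Theorem~\ref{thm:main} and Lemmas~\ref{lem:gap} and~\ref{lem:sharp} now give
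all the assertions except the reduction from perfect matchings.

For that reduction, take any graph with $p$ perfect matchings. We can test in
polynomial time whether $p=0$, so assume $p\ge1$. While there is a vertex $v$ of
degree at least $4$, replace it by a path $v'uv''$, giving two of its edges to
$v'$ and the others to $v''$. Then subdivide every edge $\ell_0$ times. Neither
operation changes the number of perfect matchings. Let the resulting graph $G'$
have $N$ vertices and $m$ edges. Its line graph is $\cF$-free, and for
$\lambda\ge1$,
\[ p\ \le\ \lambda^{-N/2}Z(L(G'),\lambda)\ \le\ p+2^m/\lambda. \]
With $\lambda=2^m\lceil1/\eps\rceil$, an $\eps$-approximation of
$Z(L(G'),\lambda)$ yields a $2\eps$-approximation of $p$.
\end{proof}

\section{Conclusion}

For every $H$, approximating the hard-core partition function on $H$-free graphs
is either NP-hard or possible in randomized quasi-polynomial time. The main
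remaining question is whether every $H\in\cS$ admits an FPRAS. Our recursion has
logarithmic depth and branches at each level, so a different approach seems
necessary.

Theorem~\ref{thm:tri} treats finite sets $\cF$ when the weights are part of the
input. At a fixed fugacity, the classification of approximate counting for finite
$\cF$ must be more delicate than for a single forbidden graph. A finite set can
impose a degree bound, and the threshold of~\cite{Weitz,Sly} then comes into play.
It would be interesting to describe the tractable pairs $(\cF,\lambda)$.

\end{document}
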